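\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\dlog}{d\log}

\title{Self-energy diagrams at any loop order\\ and the degeneracy of NDIM solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suzuki and Schmidt found that the 36 series which NDIM (Negative Dimensional
Integration Method) gives for a two-loop self-energy all have the same sum. They
conjectured that summable series of unit argument are always degenerate in this
way. We settle the conjecture at every loop order, for arbitrary dimension and
generic exponents. If just one series is summable in gamma functions, then all
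of them are equal, once each is divided by the determinant of its linear system.
This division is necessary. In general the number of independent solutions is
the number of master integrals. For a massless self-energy graph the solutions
are degenerate exactly when the graph is series-parallel, and we give their
common value. For any other such graph there are at least three independent
solutions, and none is summable.
\end{abstract}

\section{Introduction.}

Dimensional regularization \cite{thooft} made the dimension $D$ of space-time a
variable in which Feynman integrals are analytic. Halliday and Ricotta
\cite{halliday} saw that this freedom can be used for calculation. At negative
$D$ the propagators may be raised to positive powers, and the integral can be
read off from the Taylor series of a gaussian. In the resulting method, NDIM,
one solves a system of linear equations for the summation indices. The system
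usually has more unknowns than equations, and each choice of free indices gives
a different hypergeometric series.

Suzuki and Schmidt noticed that these series can have the same value. They found
twelve equal solutions for a two-loop vertex with two legs on shell \cite{lab},
and thirty-six for the two-loop ``flying saucer'' self-energy \cite{saucer}.
Further examples followed \cite{tensor}. In each case the equality was checked
series by series, with summation and transformation formulas. They conjectured
\cite{lab,saucer} that the solutions are degenerate whenever the series have
unit argument and are all summable.

Much has been learned since then. NDIM was optimized by Gonz\'alez and Schmidt
\cite{optimized}, grew into the method of brackets \cite{brackets}, and was
matched with Mellin--Barnes integrals \cite{abfp}. Series of this kind are the
$\G$-series of Gelfand, Kapranov and Zelevinsky \cite{gkz}, which were applied
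to Feynman integrals in \cite{cruz,klausen}. Matsubara-Heo \cite{mh,gmh} wrote
them as integrals over explicit cycles and computed the intersection numbers of
those cycles. This theory treats the coefficients of the graph polynomials as
independent variables, and then different series are different functions. Unit
argument is typically a singular point of the theory. There the number of master
integrals is an Euler characteristic, as shown by Bitoun, Bogner, Klausen and
Panzer \cite{bbkp}, and Klausen \cite{klausen} observed that the series should
accordingly become dependent. Such a count can at best make two convergent
solutions proportional, with a factor periodic in the exponents. It does not
make them equal, and it does not cover series that diverge at unit argument. To
our knowledge the conjecture has remained open.

Here we settle it and prove its converse for self-energies. The reason for the
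equality is that every NDIM series is an integral over a cycle which crosses the
region of positive Schwinger parameters exactly once, and this crossing number
survives the passage to unit argument. In Section 2 we carry out this argument
for any number of loops and propagators. In Section 3 we find all massless
self-energy graphs with degenerate solutions and evaluate those solutions.
Section 4 treats particular diagrams, and Section 5 contains our conclusions.

\section{Feynman Graphs with Any Number of Propagators.}

Take an $L$-loop integral with $N$ Euclidean inverse propagators $P_e$. Its
gaussian integral is
\begin{equation}\label{gauss}
\int d^Dq_1\cdots d^Dq_L\,\exp\Big(-\sum_e x_eP_e\Big)
=\Big(\frac{\pi^L}{U}\Big)^{D/2}\exp\Big(-p^2\frac FU\Big),
\end{equation}
where $U$ and $F$ are homogeneous of degrees $L$ and $L+1$, and an overall scale
$p^2$ has been taken out of $F$. Write
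\[
g=U+F=\sum_{j=1}^M c_j\,x^{\alpha_j},\qquad A_j=(1,\alpha_j)\in\Z^{N+1}.
\]
We assume that all $c_j>0$ and that the $A_j$ generate the lattice $\Z^{N+1}$.
Massless self-energies satisfy both conditions, with $c_j=1$ (Section 3). NDIM
expands the two sides of (\ref{gauss}) and assigns to the integral of
$\prod_eP_e^{a_e}$ the expression
\begin{equation}\label{ndim}
{\cal J}=(-\pi)^{LD/2}(p^2)^\s\,\G(1-\s-\half D)\prod_e\G(1+a_e)\;
\sum_n\prod_{j=1}^M\frac{c_j^{n_j}}{\G(1+n_j)},
\end{equation}
where $\s=\sum_ea_e+LD/2$ and the indices obey
\begin{equation}\label{system}
\sum_jn_jA_j=\beta,\qquad \beta=(\kappa,a),\quad\kappa=-D/2 .
\end{equation}
The prefactor is common to all solutions, so we study only the sum. We call
$\beta$ \emph{generic} if $1,\kappa,a_1,\dots,a_N$ are linearly independent over
the rationals, and we assume this throughout.

To solve (\ref{system}), choose a set $B$ of $N+1$ indices whose columns form an
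invertible matrix $A_B$, and let $d_B=|\det A_B|$. The free indices $n_j$,
$j\notin B$, run over the non-negative integers and determine the others. The
terms fall into $d_B$ classes, according to the residue $\rho$ of
$\sum_{j\notin B}n_jA_j$ in $\Z^{N+1}/A_B\Z^{N+1}$. We treat each class as a
separate solution. The \emph{complete series} of $B$ is the sum of its $d_B$
classes.

We must also say what a series means at unit argument, because absolute
convergence can fail already in \cite{saucer}. The terms of the series called
${\cal J}_b$ there grow like $27^n$, up to a power of $n$, along
$n_1=n_4=n_5=n$. We use Abel summation. Choose positive integer weights
$\omega_j$ for $j\notin B$, put $\omega_j=0$ for $j\in B$, and let
\begin{equation}\label{series}
S_{B,\rho}(\beta;t)=\sum_{n\ {\rm in\ class}\ \rho}\;
\prod_{j=1}^M\frac{(c_jt^{\omega_j})^{n_j}}{\G(1+n_j)} .
\end{equation}
We shall see that this power series converges for small $t$ and continues
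analytically along any path that avoids a certain finite set $\Sigma$. Take such
a path from $0$ to $1$ in the sector $|\arg t|<\pi/(2\max\omega_j)$, for example
the real segment with small detours. We shall also see that near $t=1$
\begin{equation}\label{local}
S_{B,\rho}(\beta;t)=h(t)+\sum_{\lambda\notin\Z,\;q\ge0}
(1-t)^\lambda\log^q(1-t)\,h_{\lambda,q}(t),
\end{equation}
where the sum is finite and $h$, $h_{\lambda,q}$ are holomorphic at $1$. The
\emph{value} of the solution is $S_{B,\rho}(\beta)=h(1)$. A \emph{solution} thus
consists of $B$, $\rho$, the weights and the path.

If the series converges absolutely at $t=1$ and the path stays in the unit disc,
this value is the ordinary sum. Indeed, (\ref{local}) then tends to the ordinary
sum as $t\uparrow1$, and a finite sum of non-integer powers with logarithms can
have no finite limit other than zero.

Each solution comes with its integer shifts, which we collect into one function
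on $\beta+\Z^{N+1}$:
\begin{equation}\label{family}
\Phi(\beta+v)=S_{B,\rho+v}(\beta+v).
\end{equation}
Linear independence of solutions refers to these functions. A \emph{gamma
product} is a rational function of $\beta$, times the exponential of a linear
function, times finitely many factors $\G(\ell)^{\pm1}$, where each $\ell$ is
affine in $\beta$ with rational slopes. A function of $\beta$ is \emph{summable}
if it equals a finite sum of gamma products almost everywhere. Finally, let
\[
X_1=\{x\in(\C^*)^N:\ g(x)\ne0\},\qquad \mu=(-1)^N\chi(X_1),
\]
with $\chi$ the Euler characteristic. By \cite{bbkp}, $\mu$ is the number of
master integrals.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Every solution has a value. The solutions span a space of dimension
exactly $\mu$. In every linear relation among them the coefficients add up to
zero.
\item[(b)] All solutions are equal if and only if $\mu=1$. In that case the
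value is independent of $B$, $\rho$, the weights and the path, and the complete
series of $B$ is $d_B$ times this value.
\item[(c)] If one solution, or one complete series, or the Feynman integral
itself is summable, then $\mu=1$.
\end{enumerate}
\end{theorem}

Parts (c) and (b) together give the conjecture, under the weaker hypothesis that
a single series is summable. The proof occupies the rest of this section.

\subsection*{Twisted cycles.}

Put
\[
g_t=\sum_jc_jt^{\omega_j}x^{\alpha_j},\qquad
X_t=\{x\in(\C^*)^N:g_t(x)\ne0\},\qquad u=g_t^{\kappa}x^{-a}.
\]
All homology groups are twisted by $u$. Thus a cycle is a finite chain whose
simplices carry branches of $u$ \cite{ak}. For $v=(v_0,v')\in\Z^{N+1}$, the
periods of an $N$-cycle $\gamma$ are
\begin{equation}\label{period}
\Pi_\gamma(\beta+v;t)=\frac1{\G(1+\kappa+v_0)}\int_\gamma
u\,g_t^{v_0}x^{-v'}\,\frac{\dlog x}{(2\pi i)^N},
\end{equation}
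where $\dlog x=\dlog x_1\wedge\cdots\wedge\dlog x_N$. We use three known facts.

\medskip\noindent
(F1) Let $j:Y\to\bar Y$ be an open embedding of smooth varieties whose
complement is a simple normal crossing divisor. If a rank-one local system
$\cal L$ on $Y$ has monodromy $\neq1$ around each component of that divisor,
then $j_!{\cal L}=Rj_*{\cal L}$ \cite{ev}.

This applies to any such compactification of $X_t$. The map $(x,g_t)$ embeds
$X_t$ as a closed subvariety of a torus. Hence the orders of $x_1,\dots,x_N,g_t$
along a boundary component are not all zero, and for generic $\beta$ the
monodromy of $u$ around it is not $1$. So ordinary and compactly supported
cohomology agree. Since $X_t$ is affine, $H_q(X_t)=0$ for $q\ne N$ and
$\dim H_N(X_t)=(-1)^N\chi(X_t)$. By the algebraic de Rham theorem
\cite{deligne}, a class in $H_N(X_t)$ is determined by its periods
(\ref{period}). See also \cite{afst}.

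\medskip\noindent
(F2) On a smooth closed $n$-dimensional subvariety $Y$ of a torus, a monomial
with general complex exponents has exactly $(-1)^n\chi(Y)$ critical points, all
non-degenerate \cite{huh}. Together with Kouchnirenko's bound \cite{kou}, this
shows that $\dim H_N(X_t)$ is at most the normalized volume of the convex hull
of the $\alpha_j$.

\medskip\noindent
(F3) The family ${\cal X}=\{(x,t):t\ne0,\ x\in X_t\}$ is a locally trivial
fibration outside a finite set $\Sigma$ of values of $t$ \cite{verdier}. Cycles
can therefore be transported along paths that avoid $\Sigma$, and this continues
their periods analytically. The periods have moderate growth at the points of
$\Sigma$ \cite{deligne}.

\medskip
Now let $O=\mathbb R_{>0}^N$ be the region of positive Schwinger parameters. For
$t$ in our sector, $g_t$ has positive real part on $O$. So $O$ is a closed
submanifold of $X_t$ on which $u$ has a principal branch $u_+$. Let
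$\langle\gamma\rangle$ be the twisted intersection number of $\gamma$ with $O$.
For a transversal cycle, each crossing contributes the coefficient of the
simplex, times the ratio of its branch to $u_+$, times the sign of
$d\arg x_1\wedge\cdots\wedge d\arg x_N$ on the simplex.

The product of $O$ with the sector is a closed co-oriented submanifold of the
part of $\cal X$ over the sector, and it also carries $u_+$. Therefore
\begin{equation}\label{invariance}
\text{$\langle\gamma\rangle$ depends only on the class of $\gamma$ in the part
of $\cal X$ over the sector.}
\end{equation}
Pairing with the positive orthant is familiar from mirror symmetry, where that
orthant corresponds to the structure sheaf \cite{iritani}.

\subsection*{The series as integrals.}

We begin with one variable. Write $\binom rb=\G(1+r)/[\G(1+b)\G(1+r-b)]$, and
let $r\notin\Z$. Run counterclockwise along the unit circle from $s=-1$ to
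$s=-1$, with the principal branch of $(1+s)^rs^{-b}$. Cut off both ends, and
close each with a small loop around $-1$ of coefficient $\pm1/(e^{2\pi ir}-1)$.
This standard regularization \cite{ak} gives a compact twisted cycle $C$ in
$\C\setminus\{0,-1\}$. It crosses the positive axis only at $s=1$, with
intersection number $1$. For all integers $p,q$,
\begin{equation}\label{binom}
\frac1{2\pi i}\int_C(1+s)^{r+p}s^{-b-q}\,\frac{ds}s=\binom{r+p}{b+q}.
\end{equation}
For $\mathrm{Re}(r+p)>-1$ the loops can be shrunk away, and (\ref{binom}) is
Cauchy's beta integral. The general case follows by analytic continuation in
$r$.

The next lemma is a version of the construction in \cite{mh}. We prove it
because the normalization is what matters here.

\begin{lemma}\label{cycle}
For each $B$ and $\rho$ there is a compact cycle $\gamma$ in $X_0$, and hence in
$X_t$ for all small $t$, such that
\[
\langle\gamma\rangle=1,\qquad
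\Pi_\gamma(\beta+v;t)=S_{B,\rho+v}(\beta+v;t)\quad\text{for all }v\in\Z^{N+1}.
\]
\end{lemma}

\begin{proof}
Label $B$ by $0,\dots,N$, and put $y_i=c_ix^{\alpha_i}$ and $w_i=y_i/y_0$. Then
$g_0=\sum_iy_i$. The map $x\mapsto w$ is a $d_B$-sheeted covering of tori, and
it is a bijection on the positive orthants. We order $B$ so that
$\dlog w=d_B\,\dlog x$. Choose $e=(e_0,e')\in\Z^{N+1}$ in the class $\rho$, and
let $\nu=A_B^{-1}(\beta-e)$. Its components add up to $|\nu|=\kappa-e_0$.

Substitute $w_i=s_i\prod_{l<i}(1+s_l)$. This embeds $(\C\setminus\{0,-1\})^N$ as
an open set in $w$-space and identifies the positive orthants. Also
$\dlog w=\dlog s$, and
\begin{equation}\label{multi}
(1+w_1+\dots+w_N)^{|\nu|}\prod_{i=1}^Nw_i^{-\nu_i}
=\prod_{i=1}^N(1+s_i)^{\nu_0+\dots+\nu_i}s_i^{-\nu_i}.
\end{equation}
By genericity no exponent $\nu_0+\dots+\nu_i$ is an integer. The product of $N$
cycles $C$ is thus a cycle for (\ref{multi}) with intersection number $1$. By
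(\ref{binom}), the integral of (\ref{multi}) over it, against
$\dlog w/(2\pi i)^N$, is
\begin{equation}\label{multinomial}
\G(1+|\nu|)\Big/\prod_{i=0}^N\G(1+\nu_i).
\end{equation}
The same holds for every integer shift of $\nu$, with the same cycle.

At $t=0$ the pull-back of (\ref{multi}) to $x$-space is
$c_B^{-\nu}\,u\,g_0^{-e_0}x^{e'}$, where $c_B^\nu=\prod_{i\in B}c_i^{\nu_i}$. It
differs from $u$ by a single-valued factor, and the principal branches
correspond. So the full preimage of the product cycle is a twisted cycle
$\gamma$ for $u$. The crossing point has exactly one preimage in $O$, and
therefore $\langle\gamma\rangle=1$.

For small $t$ we may expand uniformly on $\gamma$:
\[
\frac{g_t^{\kappa+v_0}}{\G(1+\kappa+v_0)}=\sum_{n_j\ge0,\ j\notin B}
\frac{g_0^{\kappa+v_0-\sum n_j}}{\G(1+\kappa+v_0-\sum n_j)}
\prod_{j\notin B}\frac{(c_jt^{\omega_j}x^{\alpha_j})^{n_j}}{n_j!}.
\]
Insert this in (\ref{period}), and put $z=(z_0,z')=e+v-\sum_{j\notin B}n_jA_j$.
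The $x$-dependent part of a given term is $u\,g_0^{-e_0}x^{e'}$ times
$g_0^{z_0}x^{-z'}$. The covering group multiplies the last factor by a
character, which is trivial exactly when $z\in A_B\Z^{N+1}$. So the sum over the
sheets removes all terms outside the class $\rho+v$.

For a term in that class, the dependent indices are $n_B=\nu+A_B^{-1}z$. The
$x$-dependent part is then $c_B^{n_B}$ times the left side of (\ref{multi}),
with $n_B$ in place of $\nu$. The $d_B$ sheets cancel the Jacobian $1/d_B$, and
(\ref{multinomial}) gives
\[
c_B^{n_B}\,\G\Big(1+\kappa+v_0-\sum_{j\notin B}n_j\Big)\Big/\prod_{i\in B}\G(1+n_i).
\]
The gamma function in the numerator cancels the one from the expansion. What
remains is the corresponding term of (\ref{series}).
\end{proof}

\subsection*{Passing to unit argument.}

Let $\Delta$ be a small disc around $t=1$, and take $t\in\Delta\setminus\{1\}$.
Let $T$ be the monodromy of $H_N(X_t)$ around $1$. Choose compact cycles forming
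a basis of $H_N(X_1)$. For small $\Delta$ they lie in every $X_t$ with
$t\in\Delta$. This defines a map $\iota:H_N(X_1)\to H_N(X_t)$, whose image $V$
is fixed by $T$.

\begin{lemma}\label{split}
The map $\iota$ is injective, and $H_N(X_t)=V\oplus W$ with $W=(T-1)H_N(X_t)$.
The operator $T-1$ is invertible on $W$.
\end{lemma}

\begin{proof}
Choose an open embedding $j:{\cal X}\to{\cal Y}$, with $\cal Y$ smooth and
proper over the punctured $t$-plane and with simple normal crossing complement.
The map $(x,g_t,t)$ embeds $\cal X$ as a closed subvariety of a torus, and $t$
is a unit on $\cal Y$. So again the orders of $x_1,\dots,x_N,g_t$ along a
boundary component are not all zero. Thus (F1) gives $Rj_*{\cal L}=j_!{\cal L}$,
where $\cal L$ is the local system of twisted cohomology. For small $\Delta$,
constructibility and proper base change give
\[
H^*({\cal X}_\Delta,{\cal L})=H^*({\cal Y}_\Delta,j_!{\cal L})
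=H^*({\cal Y}_1,j_!{\cal L})=H^*_c(X_1,{\cal L})=H^*(X_1,{\cal L}).
\]
The last step is (F1) for $X_1$, and the composite map is restriction. Dually,
the inclusion induces an isomorphism $H_N(X_1)\to H_N({\cal X}_\Delta)$.

Let ${\cal X}^*={\cal X}_\Delta\setminus X_1$. The Gysin sequence of the smooth
divisor $X_1$ contains
\[
H_{N-1}(X_1)\to H_N({\cal X}^*)\to H_N({\cal X}_\Delta)\to H_{N-2}(X_1).
\]
The Wang sequence of the fibration over the punctured disc contains
\[
H_N(X_t)\xrightarrow{\,T-1\,}H_N(X_t)\to H_N({\cal X}^*)\to H_{N-1}(X_t).
\]
The groups of degree $N-1$ and $N-2$ vanish. Hence
$H_N(X_t)/W\cong H_N({\cal X}_\Delta)\cong H_N(X_1)$, and $\iota$ is a section
of this quotient. This proves the decomposition. Since $T-1$ kills $V$ and has
image $W$, it maps $W$ onto itself and is invertible there.
\end{proof}

Transport the cycle of Lemma \ref{cycle} along the chosen path, and split it as
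$\iota(\gamma^*)+\gamma^W$ with $\gamma^*\in H_N(X_1)$ and $\gamma^W\in W$. The
periods of $\iota(\gamma^*)$ are holomorphic at $t=1$. Those of $\gamma^W$ have
moderate growth, and their monodromy has no eigenvalue $1$. This proves
(\ref{local}) and identifies the value of the solution.

Moreover, $\gamma^W$ is homologous to zero in ${\cal X}_\Delta$. So $\gamma^*$
is homologous, over the sector, to the cycle we started from. By
(\ref{invariance}) we obtain the central formula
\begin{equation}\label{key}
\boxed{\ \Phi(\beta+v)=\Pi_{\gamma^*}(\beta+v;1),\qquad
\gamma^*\in H_N(X_1),\qquad\langle\gamma^*\rangle=1.\ }
\end{equation}

Three things follow at once. First, $\mu\ge1$, and the solutions span at most
$\mu$ dimensions. Second, a linear relation among solutions is a relation among
their cycles, and applying $\langle\,\cdot\,\rangle$ shows that its coefficients
add up to zero. Third, if $\mu=1$ there is only one class with intersection
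number $1$, so all solutions are equal.

The passage from $\gamma$ to $\gamma^*$ is linear algebra on finite chain
complexes, with matrices rational in the numbers $\exp(2\pi i\beta_l/d_B)$.
Integrals over fixed compact chains are entire in $\beta$. So each value agrees
almost everywhere with a meromorphic function of $\beta$. In particular, a
closed form proved on an open set where the series converges holds almost
everywhere.

\subsection*{Counting the solutions.}

To finish (a) and (b) we show that the classes $\gamma^*$ span $H_N(X_1)$.
Choose integer heights $\eta_j$ in general position. The lower faces of the
points $(\alpha_j,\eta_j)$ give a triangulation of the convex hull of the
$\alpha_j$. For each simplex $B$ there is a linear form $\ell_B$ with
$\ell_B(A_j)=\eta_j$ for $j\in B$ and $\ell_B(A_j)<\eta_j$ otherwise. After
multiplying $\eta$ by a positive integer, we may assume that all $\ell_B$ have
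integer coefficients.

Give the solutions of $B$ the weights $\omega_j=\eta_j-\ell_B(A_j)$. Rescaling
each $x_e$ by a power of $t$ identifies their family with the single family
defined by $\sum_jc_jt^{\eta_j}x^{\alpha_j}$, and this rescaling is the identity
at $t=1$. In the common family the cycles of Lemma \ref{cycle} have the periods
\[
t^{\ell_B(\beta+v)}\,S_{B,\rho+v}(\beta+v;t).
\]

These functions of $(v,t)$ are linearly independent. For different simplices the
exponents $\ell_B(\beta)$ do not differ by integers. For a fixed simplex, the
constant term of $S_{B,\rho+v}(\beta+v;t)$ is non-zero exactly when $\rho+v=0$.
The number of these functions is $\sum_Bd_B$, the normalized volume. By (F2) the
cycles are therefore a basis of $H_N(X_t)$ for small $t>0$.

Transport them all along one path. They remain a basis, so their components in
$V$ span $V$. The factor $t^{\ell_B(\beta+v)}$ is holomorphic and equal to $1$
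at $t=1$, so it does not change any value. This proves (a) and (b).

\subsection*{Summability.}

The identity $g\cdot g^{\kappa-1}=g^\kappa$ and Stokes' theorem show that every
period at $t=1$ obeys the $N+1$ recurrences
\begin{equation}\label{rec}
\sum_jc_jA_j\,\Phi(\beta-A_j)=\beta\,\Phi(\beta).
\end{equation}
We show that (\ref{rec}) can have a non-zero summable solution only if $\mu=1$.
The idea goes back to the characterization of hypergeometric modules by Loeser
and Sabbah \cite{ls}. Contiguity relations are also the basis of the gamma
evaluations in \cite{bf}.

Let $R=\C[y_0^{\pm1},\dots,y_N^{\pm1}]$, $f=\sum_jc_jy^{A_j}$ and
$\theta_i=y_i\partial/\partial y_i$. For $m\ge1$, let $R_m$ be the ring of
Laurent polynomials in the $y_i^m$. Let ${\cal D}_m$ be the algebra generated by
$R_m$ and the $\theta_i$.

\begin{lemma}\label{simple}
$Re^f$ is a simple ${\cal D}_m$-module.
\end{lemma}

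\begin{proof}
For $m=1$ a submodule is $Ie^f$, where $I$ is an ideal stable under all
$\theta_i$. Such an ideal is spanned by monomials, so it is $0$ or $R$.

For general $m$, let $\zeta$ run over the $(N+1)$-tuples of $m$-th roots of
unity. The map $r\otimes he^f\mapsto\big(r(y)h(\zeta y)e^{f(\zeta y)}\big)_\zeta$
is an isomorphism of ${\cal D}_1$-modules,
\[
R\otimes_{R_m}Re^f\cong\bigoplus_\zeta Re^{f(\zeta y)}.
\]
The summands are simple. An isomorphism between two of them multiplies the
generator by a unit of $R$, that is, by a monomial. Applying $\theta_0$, and
using that $f$ is linear in $y_0$, we get $f(\zeta y)=f(\zeta'y)$. This forces
$\zeta=\zeta'$, because the $A_j$ generate the lattice. So the summands are
pairwise non-isomorphic.

If $K$ is a ${\cal D}_m$-submodule of $Re^f$, then $R\otimes K$ is therefore a
sum of some of the summands. It is stable under the action of the $\zeta$ on the
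first tensor factor, which permutes the summands transitively. So $R\otimes K$
is zero or everything. Since $R$ is free over $R_m$, the same is true of $K$.
\end{proof}

Suppose that the value of a solution is summable, say equal to $\sum_iE_i$. We
may take the gamma products $E_i$ to be linearly independent over $\C(\beta)$.
Choose $m$ divisible by $d_B$ and by the denominators of all slopes in the
$E_i$. Then each line $\C(\beta)E_i$ is stable under shifts by $m\Z^{N+1}$.

Let ${\cal D}_m$ act on functions of $\beta$ defined almost everywhere:
$\theta_i$ multiplies by $\beta_i$, and $y^w$ replaces $\beta$ by $\beta-w$. By
(\ref{rec}), the map
\[
\phi:\ y^ve^f\longmapsto\big[\beta\mapsto S_{B,\rho-v}(\beta-v)\big]
\]
is ${\cal D}_m$-linear. It is not zero, by (\ref{key}). Lemma \ref{simple} gives
$Re^f={\cal D}_me^f$, so the image of $\phi$ lies in $\bigoplus_i\C(\beta)E_i$.
Its projection to one of these lines is a non-zero ${\cal D}_m$-linear map, and
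it is injective by Lemma \ref{simple}. Hence for each $v$ there are polynomials
$P_v$ and $Q_v\ne0$ with
\[
Q_v(\theta)\,y^ve^f=P_v(\theta)\,e^f .
\]
This identity holds in $Re^f$ itself. So \emph{every} solution $\Phi'$ of
(\ref{rec}) on a coset of $\Z^{N+1}$ satisfies
$Q_v(\beta)\Phi'(\beta-v)=P_v(\beta)\Phi'(\beta)$. Choose a generic $\beta$ at
which none of the countably many $Q_v$ vanishes. Then $\Phi'$ is determined by
the single number $\Phi'(\beta)$. But the periods supply $\mu$ independent
solutions of (\ref{rec}). Thus $\mu=1$.

The same argument applies to a complete series, whose cycle has intersection
number $d_B\ne0$. It also applies to the Feynman integral, which by
\cite{lp,bbkp} is the meromorphic continuation of
\[
\pi^{LD/2}(p^2)^\s\,\frac{\G(-\kappa)}{\G(\s-\kappa)\prod_e\G(-a_e)}
\int_Og^\kappa x^{-a}\,\dlog x .
\]
Here the integral over $O$, divided by $\G(1+\kappa)$, is a non-zero solution of
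(\ref{rec}), and it differs from the Feynman integral by a gamma product. This
completes the proof of Theorem \ref{main}. \qed

\section{Massless Self-energy Graphs.}

Let $G$ be a connected massless graph in which the momentum $p$ enters at one
vertex and leaves at another. Join these two vertices by an extra line $0$, and
call the result $\widehat G$. We assume that $\widehat G$ is 2-connected and has
no tadpole lines, since otherwise part of $G$ is scaleless.

For a connected graph $H$ put $\Psi_H=\sum_\tau\prod_{e\notin\tau}x_e$, where
$\tau$ runs over the spanning trees. Then $\Psi_{\widehat G}=x_0U+F$, so all
$c_j=1$. Each line $e$ lies on a cycle with the line $0$. Hence there are two
spanning trees that differ only by the exchange of $e$ and $0$. The differences
of the $\alpha_j$ thus include every unit vector, and the $A_j$ generate
$\Z^{N+1}$. Theorem \ref{main} applies.

We call $G$ \emph{series-parallel} if it is built from single lines by
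repeatedly joining two networks in series or in parallel. By Duffin's theorem
\cite{duffin}, this happens exactly when $\widehat G$ contains no subdivision of
the tetrahedron $K_4$. Give each network an effective exponent. For a line it is
$a_e$. Two networks with exponents $\s_1,\s_2$ have exponent $\s_1+\s_2$ when
joined in series, and $\s_1+\s_2+\half D$ when joined in parallel. The exponent
of $G$ is then $\s$.

\begin{theorem}\label{self}
For a massless self-energy graph with arbitrary exponents and dimension, the
following are equivalent:
\begin{enumerate}
\item[(i)] all NDIM solutions are equal;
\item[(ii)] some NDIM solution is summable;
\item[(iii)] the Feynman integral is summable;
\item[(iv)] $G$ is series-parallel.
\end{enumerate}
If they hold, every solution gives
\begin{equation}\label{final}
{\cal J}=(-\pi)^{LD/2}(p^2)^\s\prod
\frac{\G(1+\s_1)\,\G(1+\s_2)\,\G(1-\s_1-\s_2-D)}
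{\G(1+\s_1+\s_2+\half D)\,\G(1-\s_1-\half D)\,\G(1-\s_2-\half D)},
\end{equation}
with one factor for each of the $L$ parallel junctions, and the NDIM
continuation of (\ref{final}) to positive $D$ is the Feynman integral. If they
fail, at least three solutions are linearly independent.
\end{theorem}

We first compute $\mu$. For a connected graph $H$ with $E$ lines, let $X(H)$ be
the set $\{\Psi_H\ne0\}$ in the torus of $\mathbb P^{E-1}$, and put
$\mu(H)=(-1)^{E-1}\chi(X(H))$. Then $\mu=\mu(\widehat G)$. We need three
properties of this number. The first and third are contained in \cite{bbkp}, and
the second is a case of the monotonicity theorem of \cite{aow}. Their proofs are
short, so we include them.

\medskip\noindent
\emph{Merging two lines in series or in parallel does not change $\mu(H)$, if at
least two lines remain.} Let $H'$ be the merged graph and $\xi$ its new
variable. In the series case $\Psi_H=\Psi_{H'}$ with $\xi=x_e+x_f$. In the
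parallel case $\Psi_H=(x_e+x_f)\Psi_{H'}$ with $\xi=x_ex_f/(x_e+x_f)$. Away from
$x_e+x_f=0$, the ratio $x_e/x_f$ identifies $X(H)$ with
$X(H')\times(\C\setminus\{0,-1\})$. On the locus $x_e+x_f=0$, rescaling
$(x_e,x_f)$ is a free $\C^*$-action, so this locus has $\chi=0$. Hence
$\chi(X(H))=-\chi(X(H'))$.

The cycle with two lines has $\mu=1$. Therefore so does $\widehat G$ whenever
$G$ is series-parallel.

\medskip\noindent
\emph{Adding a line between two distinct vertices does not decrease $\mu(H)$.}
Let $H$ be $H'$ with a new line $e$, so that $\Psi_H=x_e\Psi_{H'}+\Psi_{H/e}$.
Set one of the old variables equal to $1$, and project out $x_e$. The fibre has
$\chi=-1$ where $\Psi_{H'}\Psi_{H/e}\ne0$, and $\chi=0$ elsewhere. By (F2),
$\mu(H)$ is thus the number of critical points of
$x^{-a}\Psi_{H'}^\kappa\Psi_{H/e}^\epsilon$ for general $(a,\kappa,\epsilon)$.

For $\epsilon=0$ and general $(a,\kappa)$ there are $\mu(H')$ non-degenerate
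critical points on $X(H')$. None lies on $\Psi_{H/e}=0$. Indeed, for fixed
$\kappa$ each point is critical for just one $a$, so a hypersurface accounts
only for a set of $a$ of positive codimension. These critical points persist
when the exponents vary slightly. Hence $\mu(H)\ge\mu(H')$.

\medskip\noindent
\emph{The tetrahedron has $\mu(K_4)=3$.} Inverting the variables replaces
$\Psi_H$ by the determinant of the reduced Laplacian. For $K_4$ this Laplacian
is a general symmetric $3\times3$ matrix $\Lambda$. Let $Z\subset\mathbb P^5$ be
the set $\det\Lambda\ne0$. Under $\Lambda\mapsto\delta\Lambda\delta$, with
$\delta={\rm diag}(1,z,z^3)$, the six entries have distinct weights. The fixed
points are therefore singular matrices, and $\chi(Z)=0$.

Divide $Z$ according to which $x_e$ are non-zero. The pieces are the $X(H)$ for
the connected spanning subgraphs $H$ of $K_4$. If $H$ has a cut vertex,
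rescaling one block shows that $\chi=0$. There remain $K_4$ itself, six
subgraphs with five lines and three cycles with four lines. The last two kinds
have $\mu=1$, by merging. So $0=-\mu(K_4)+6-3$.

\medskip
If $G$ is not series-parallel, then $\widehat G$ contains a subdivision of
$K_4$. Being 2-connected, $\widehat G$ is obtained from that subdivision by
successively adding paths between distinct vertices. Each step adds a line and
then subdivides it, so $\mu\ge3$. By Theorem \ref{main}, each of (i), (ii) and
(iii) therefore implies (iv), and (iv) implies (i). The last assertion of
Theorem \ref{self} follows as well.

It remains to evaluate the solutions when $G$ is series-parallel. By
(\ref{key}), any cycle in $X_1$ with intersection number $1$ will do. Give each
network $h$ the effective Schwinger parameter $\xi_h=F_h/U_h$. For a line,
$U_h=1$ and $\xi_h=x_e$. At a junction of two networks,
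\begin{align*}
\text{series:}\quad&U_h=U_1U_2,&\xi_h&=\xi_1+\xi_2,\\
\text{parallel:}\quad&U_h=U_1U_2(\xi_1+\xi_2),&\xi_h&=\xi_1\xi_2/(\xi_1+\xi_2).
\end{align*}
Take as coordinates $s=\xi_1/\xi_2$ at each of the $N-1$ junctions, together
with $s_0=\xi_G$. The inverse map is found from
$(\xi_1,\xi_2)=\xi_h\,(s,1)/(1+s)$ in the series case and
$(\xi_1,\xi_2)=\xi_h(1+s)\,(1,1/s)$ in the parallel case. It embeds
$(\C\setminus\{0,-1\})^N$ as an open subset of $X_1$ and identifies the positive
orthants. Also $\dlog x=\pm\dlog s$. Since $g=U_G(1+s_0)$, induction over the
junctions gives
\[
g^\kappa x^{-a}=(1+s_0)^\kappa s_0^{-\s}
\prod_{\rm series}(1+s)^{\s_1+\s_2}s^{-\s_1}
\prod_{\rm parallel}(1+s)^{2\kappa-\s_1-\s_2}s^{\s_2-\kappa}.
\]
No exponent of a factor $1+s$ is an integer. The product of $N$ cycles $C$,
oriented to absorb the sign of the Jacobian, has intersection number $1$. By
(\ref{binom}), the common value of all solutions is
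\[
\frac1{\G(1+\kappa)}\binom\kappa\s
\prod_{\rm series}\binom{\s_1+\s_2}{\s_1}
\prod_{\rm parallel}\binom{2\kappa-\s_1-\s_2}{\kappa-\s_2}.
\]

Insert this in (\ref{ndim}). The first two factors and $\G(1+\kappa-\s)$ combine
to $1/\G(1+\s)$. Next write $\prod_e\G(1+a_e)/\G(1+\s)$ as the product, over all
junctions, of $\G(1+\s_1)\G(1+\s_2)/\G(1+\s_h)$. The series junctions then
cancel, and the parallel ones give (\ref{final}). This proves (ii).

NDIM returns to positive $D$ by the replacement
\[
\frac{\G(1+x)}{\G(1+y)}\ \longrightarrow\ (-1)^{x-y}\,\frac{\G(-y)}{\G(-x)} .
\]
Each factor of (\ref{final}) produces $(-1)^{-D/2}$, and these signs cancel the
one in front. We obtain
\begin{equation}\label{ac}
{\cal J}^{AC}=\pi^{LD/2}(p^2)^\s\prod
\frac{\G(\s_1+\half D)\,\G(\s_2+\half D)\,\G(-\s_1-\s_2-\half D)}
{\G(-\s_1)\,\G(-\s_2)\,\G(\s_1+\s_2+D)} .
\end{equation}
This is the classical value of the integral, found by applying the one-loop
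formula at each parallel junction \cite{ckt}. It proves (iii) and completes the
proof of Theorem \ref{self}. \qed

\section{Special Cases.}

In the flying saucer of \cite{saucer}, the lines with exponents $i$ and $m$ are
in parallel. They are in series with the line $j$, and the whole is in parallel
with the line $l$. The two factors of (\ref{final}) have
\[
(\s_1,\s_2)=(i,m)\qquad\text{and}\qquad(\s_1,\s_2)=(i+j+m+\half D,\ l).
\]
Their product is the expression that Suzuki and Schmidt obtained by summing
their series.

The number 36 also has a simple explanation. When $\widehat G$ is a triangle
with multiple lines, a spanning tree is a pair of non-parallel lines. Regard
these pairs as the edges of an auxiliary graph, whose vertices are the lines of
$\widehat G$. A linear change of coordinates turns the $A_j$ into the columns of
its incidence matrix, which generate a lattice of index $2$. An admissible set
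$B$ is then a spanning subgraph in which every component contains exactly one
cycle, of odd length. If it has $c$ components, $d_B=2^{c-1}$. For the flying
saucer the auxiliary graph is the wheel with four spokes. Of its 56 sets of five
edges, $5\times4=20$ contain a 4-cycle. The other 36 are admissible, and all
have $d_B=1$.

Now let $\widehat G$ be the triangle with all three sides doubled. Then $G$ is
the three-loop graph made of one line in parallel with a chain of two bubbles.
The auxiliary graph is the octahedron. A pair of opposite faces gives $d_B=2$,
while connected subgraphs give $d_B=1$. By Theorem \ref{self} all the complete
series are summable, yet some are twice as large as others. So the conjecture
fails if it is read literally for complete series. It holds after division by
$d_B$, the factor that also appears in the method of brackets \cite{brackets}.

This doubling can be checked by hand with $g=1+2x+x^2$, which satisfies the
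assumptions of Section 2 and has $\mu=1$. For $B=\{1,x^2\}$ the even and odd
values of the free index give the two solutions
\[
\frac{{}_2F_1\big(-\frac a2,\frac a2-\kappa;\frac12;1\big)}
{\G(1+\frac a2)\,\G(1+\kappa-\frac a2)},\qquad
\frac{2\;{}_2F_1\big(\frac{1-a}2,\frac{1+a}2-\kappa;\frac32;1\big)}
{\G(\frac{1+a}2)\,\G(\kappa+\frac{1-a}2)} .
\]
Both converge for $\mathrm{Re}\,\kappa>-\frac12$. By Gauss's formula and the
duplication formula, each equals $\binom{2\kappa}a/\G(1+\kappa)$, as Theorem
\ref{main} requires.

The vertex of \cite{lab} has
$g=(\gamma+\omega)(\alpha+\beta+\alpha\beta)+\gamma\omega$ in the Schwinger
parameters of that paper. Merging the parallel lines $\gamma,\omega$ leaves
$\alpha+\beta+\alpha\beta+\xi$. Its exponents form a simplex of normalized
volume one, so $\mu=1$. This accounts for the twelvefold degeneracy.

The first graph without degeneracy is the two-loop self-energy with five
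propagators, for which $\widehat G=K_4$. Here NDIM gives six equations for
sixteen indices. The resulting tenfold series span exactly three dimensions. Any
four of them satisfy a linear relation whose coefficients add up to zero. With
arbitrary exponents, none of them is a finite sum of gamma products, and neither
is the Feynman integral.

\section{Conclusion.}

The degeneracy found in \cite{lab,saucer} has two causes. Every NDIM solution
has intersection number one with the region of positive Schwinger parameters,
and an integral with a single master integral has only one cycle class with that
property. A single summable series already forces this situation, so one sum is
enough to know them all. Among massless self-energies it occurs precisely for
the series-parallel graphs, at any number of loops, and there the NDIM
continuation returns the correct integral.

Our statements concern generic exponents. Physical values are reached by
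specializing the final formulas, and at special exponents there may be closed
forms that Theorem \ref{self} does not exclude. When $\mu>1$, the value of a
divergent series may depend on the weights and the path. The count in Theorem
\ref{main}(a) allows these to vary, while the absence of summable solutions
holds for every choice. Finally, the positivity of the coefficients of $g$ was
essential to the argument, and we make no claim about kinematics in which they
have mixed signs.

\end{document}
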